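# Collective oscillations of a trapped Fermi gas beyond first order in the inverse scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand every hydrodynamic frequency of a Fermi superfluid in an arbitrary harmonic trap about the unitary limit. The expansion in $1/k_Fa$ is regular through sixth order, and the edge of the cloud first enters at seventh order. The second-order coefficient is universal, and we obtain it in closed form for the monopole and axial modes. We prove that, in almost every trap, all compressional frequencies rise toward the BEC side. In elongated traps the expansion is not uniform: the radial breathing mode splits into a band, whose shape we determine.

---

Collective frequencies are among the most accurately measured properties of resonant Fermi gases [1,2]. At unitarity the hydrodynamic frequencies depend only on the trap [3]. Bulgac and Bertsch [4] obtained the correction of first order in the inverse scattering length $1/a$ for the lowest modes of spherical and cigar-shaped traps. For these modes it is now known at any deformation from the scaling ansatz, which is exact to first order [5]. Li and Stringari [6] related it to Tan's contact and wrote the shift of a general mode as an integral. The spherical monopole shift has also been derived microscopically [7]. Beyond first order, the results we know of are numerical or variational [5,8,9].

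Near resonance the energy per particle is

$$
\frac EN=\frac{3\hbar^2k_F^2}{10m}\left[\xi-\frac{\zeta}{k_Fa}+O\!\left(\frac1{k_F^2a^2}\right)\right],\qquad \xi,\zeta>0. \tag{1}
$$

With $k_F(0)$ the central Fermi wave number, we write the shift from unitarity as

$$
\frac{\delta\omega^2}{\omega^2}=K\eta+K_2\eta^2+\cdots,\qquad \eta=\frac{\zeta}{\xi\,k_F(0)a}. \tag{2}
$$

We first establish this expansion through $\eta^6$ for every mode of every harmonic trap, and show where it ends. We then prove that $K>0$ for every compressional mode that is not accidentally degenerate, and calculate $K_2$. Finally, we show that the accepted value of $K$ for the radial mode of a cigar is in general the centroid of a band.

As in Ref. [4], the setting is linear, zero-temperature hydrodynamics. Equation (1) fails at the edge of the cloud, where $k_F\to0$, so we need the whole crossover. The gas is empty below the chemical potential $\mu=0$ if $a<0$, and below $\mu=-\hbar^2/2ma^2$ if $a>0$. Put

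$$
\bar\mu=\mu+\frac{\hbar^2}{ma^2},\qquad y=\frac{\hbar}{a\sqrt{2m\bar\mu}} .
$$

The crossover is then the interval $-1/\sqrt2\le y\le1$. The pressure is $P\propto\bar\mu^{5/2}h(y)$, with $h(0)=1$ and $h=0$ outside the interval.

We assume that $h$ is $C^2$ on the closed interval and smooth near $y=0$, with Taylor coefficients $h_j$. We also assume that $P$ and the density $n$ vanish at the end points, that $\partial n/\partial\mu>0$ between them, and that $n/(\bar\mu\,\partial n/\partial\mu)$ is bounded. These conditions describe a smooth, stable crossover. They allow for the ideal Fermi gas at one end and the molecular condensate at the other.

The oscillating part $f$ of the chemical potential obeys the Hermitian equation [4]

$$
-\nabla\cdot(n\nabla f)=m\omega^2\frac{\partial n}{\partial\mu}f .
$$

Let $\omega_i$ be the trap frequencies, and measure $x_i$ in units of $[2\bar\mu(0)/m\omega_i^2]^{1/2}$. Put $s=1-r^2$ and $t=\sqrt s$. If $\epsilon$ is the central value of $y$, then $y=\epsilon/t$, and $t\ge|\epsilon|$ throughout the cloud. In convenient units,

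$$
P=\tfrac4{15}t^5h(y),\qquad n=\frac{dP}{ds}=\tfrac23t^3g(y),\qquad n'=\frac{dn}{ds}=t\,q(y),
$$

where $g=h-yh'/5$ and $q=g-yg'/3$. The ratio $T=g/q=1+T_1y+T_2y^2+\cdots$ is bounded, and $q=1+2T_1y+\cdots$. Equation (1) gives

$$
\frac{\sqrt{2m\bar\mu}}{\hbar}=\sqrt\xi\,k_F\left[1-\frac{2\zeta}{5\xi k_Fa}+\cdots\right].
$$

Hence $T_1=2\zeta/(5\sqrt\xi)$, and $\epsilon$ is a smooth function of $\eta$ with

$$
e\equiv T_1\epsilon=\tfrac25\eta+\tfrac4{25}\eta^2+O(\eta^3). \tag{3}
$$

Integrals without a stated measure are taken with $d^3x/4\pi$. The squared frequencies $\Lambda=\omega^2$ are the eigenvalues of the pair of forms

$$
\mathcal K(f,f)=\tfrac12\int n\sum_i\omega_i^2(\partial_if)^2,\qquad \mathcal N(f,f)=\int n'f^2,
$$

defined by closure from smooth functions. The associated operator is

$$
L=D-\tfrac13t^2\,T(\epsilon/t)\,\Delta,\qquad D=\sum_i\omega_i^2x_i\partial_i,\qquad \Delta=\sum_i\omega_i^2\partial_i^2 . \tag{4}
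$$

At unitarity $L_0=D-s\Delta/3$ is symmetric for $\langle f,\phi\rangle=\int tf\phi$ and does not raise the degree of a polynomial. It therefore preserves the $k$th *shell*, the space of polynomials of degree $k$ orthogonal to all those of lower degree. For $\omega_i=1$ its eigenvalues there are $l+\frac43j(j+l+2)\ge k$, with $2j+l=k$. By comparison of forms, they are at least $k\min_i\omega_i^2$ in any trap.

The unperturbed modes separate in ellipsoidal coordinates, as shown by Csordás and Graham [10]. We recall the construction in the product form of Niven and Stieltjes [11]. Collect axes of equal frequency into blocks $A=1,\dots,d$ of dimensions $d_A$. Order them so that $b_A=\omega_A^{-2}$ increases, and set $b_0=0$. Let $X_A$ be the squared radius in block $A$. Let $Y$ be a product of homogeneous harmonic polynomials of degrees $l_A$, one for each block, and put $\alpha_A=l_A+d_A/2$.

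The functions $Yp(X_1,\dots,X_d)$ form a symmetry class of $L$. We call a level *simple* if it is nondegenerate within its class. Try

$$
f_0=Y\prod_{j=1}^J\Theta_j,\qquad \Theta_j=\Theta(\theta_j),\qquad \Theta(\theta)=1-\sum_A\frac{b_AX_A}{b_A-\theta}. \tag{5}
$$

Differentiation and partial fractions give

$$
\frac{Df_0}{f_0}=\sum_Al_A\omega_A^2+\sum_j\frac2{\theta_j}\Big(1-\frac s{\Theta_j}\Big),\qquad
\frac{\Delta f_0}{f_0}=\sum_j\frac4{\Theta_j}\Big[\sum_A\frac{\alpha_A}{\theta_j-b_A}+\sum_{k\ne j}\frac2{\theta_j-\theta_k}\Big].
$$

Thus $f_0$ is a mode if, for each $j$,

$$
\frac3{2\theta_j}+\sum_A\frac{\alpha_A}{\theta_j-b_A}+\sum_{k\ne j}\frac2{\theta_j-\theta_k}=0, \tag{6}
$$

and then

$$
\Lambda_0=\sum_Al_A\omega_A^2+\sum_j\frac2{\theta_j},\qquad \Delta f_0=-6\sum_j\frac{f_0}{\theta_j\Theta_j}. \tag{7}
$$

For $J=0$ the flow is incompressible and the frequency does not depend on $a$. The modes with $J\ge1$ are compressional.

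Prescribe how many roots $\theta_j$ lie in each interval $(b_{A-1},b_A)$. Equation (6) is the condition for a maximum of

$$
\prod_j\theta_j^{3/2}\prod_{j,A}|\theta_j-b_A|^{\alpha_A}\prod_{j<k}(\theta_j-\theta_k)^2 .
$$

On ordered configurations the logarithm of this product has a negative definite Hessian and tends to $-\infty$ at the boundary. There is thus exactly one solution, and it is analytic in the $b_A$.

These modes are complete. The zeros $u_A\in(b_{A-1},b_A)$ of $\Theta(\theta)$ are the ellipsoidal coordinates, and

$$
\Theta(\theta)=\prod_A\frac{u_A-\theta}{b_A-\theta},\qquad s=\prod_A\frac{u_A}{b_A},\qquad X_A\propto\prod_B|u_B-b_A| . \tag{8}
$$

Hence $f_0\propto Y\prod_AE(u_A)$, where $E(u)=\prod_j(u-\theta_j)$. By Eq. (6),

$$
u\prod_A(u-b_A)\Big[E''+\Big(\frac3{2u}+\sum_A\frac{\alpha_A}{u-b_A}\Big)E'\Big]=Q(u)E
$$

for a polynomial $Q$ of degree less than $d$. The exponents at $u=0$ are $0$ and $-1/2$, so $Q$ determines $E$. Interpolation at $u_1,\dots,u_d$ exhibits the coefficients of $Q$ as eigenvalues of fixed operators acting on $\prod_AE(u_A)$. Different products are therefore linearly independent. Those with at most $J$ factors number $\binom{J+d}{d}$, so they span the polynomials of degree at most $J$ in the $X_A$.

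For almost all $(b_1,\dots,b_d)$ every level is simple. By analyticity it suffices to show that two different root distributions cannot always give the same $\Lambda_0$. Let $A$ be the first interval in which their populations differ, and send $b_{A+1},\dots,b_d$ to infinity. All roots above $b_A$ escape, since summing Eq. (6) over any that stayed bounded would give a positive result. The other roots converge to the maximizers $\theta$ and $\theta'$ of the problem with $A$ intervals, where $\theta'$ has more roots in the last interval.

Number the roots from the left, and choose $j$ to maximize $\theta'_j-\theta_j$. If this difference were nonnegative, each term of Eq. (6) for $\theta'_j$ would be at most the corresponding term for $\theta_j$, and the extra roots would add negative terms. That is impossible. Hence $\theta_j'<\theta_j$ for all common $j$, and the two sums in Eq. (7) differ.

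We now turn to finite $a$. The perturbation in Eq. (4) is of relative order one where $t\sim|\epsilon|$, so ordinary perturbation theory does not apply directly. Nevertheless, the following holds.

*In any fixed harmonic trap, the eigenvalues issuing from a level $\Lambda_0$ can be labeled so that each has the form*

$$
\Lambda=\Lambda_0+\sum_{j=1}^6c_j\epsilon^j+O(\epsilon^7\ln|\epsilon|). \tag{9}
$$

*The coefficient $c_j$ is the same on both sides of the resonance, and it involves the equation of state only through $h_1,\dots,h_j$. For a simple level,*

$$
\Lambda=\Lambda_0+\sum_{j=1}^7c_j\epsilon^j+\frac{28\,\Psi'(0)}{45\,\langle f_0,f_0\rangle}\,\epsilon^7\big(C_\pm-h_7\ln|\epsilon|\big)+O(\epsilon^8\ln|\epsilon|), \tag{10}
$$

*where $c_7$ has the same properties and $\pm$ is the sign of $a$.*

Here $\Psi(s)$ is $r/2$ times the angular mean of $f_0\Delta f_0$, and

$$
C_\pm=\lim_{\delta\to0^+}\left[\int_\delta^\infty\tilde h(\pm y)\frac{dy}y+h_7\ln\delta\right],\qquad \tilde h(y)=\frac{h(y)-\sum_{j\le6}h_jy^j}{y^7}. \tag{11}
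$$

The proof starts from a Hardy inequality that is uniform for small $\epsilon$:

$$
\int\frac{n'}s f^2\le C\|f\|_*^2,\qquad \|f\|_*^2=\mathcal K(f,f)+\mathcal N(f,f). \tag{12}
$$

To prove it, let $I(s)$ be the integral of $n'/s$ from the edge of the cloud to $s$. Fix a small $y_0>0$. If $|y|\ge y_0$, then $I\le n/\epsilon^2\le n/(y_0^2s)$. If $|y|<y_0$, then $I\le Ct\le C'n/s$. For $f$ supported in $s<1/2$, integration by parts along each ray gives

$$
\int\frac{n'}sf^2ds=-2\int If\,\partial_sf\,ds\le C\Big(\int n(\partial_sf)^2ds\Big)^{1/2}\Big(\int\frac n{s^2}f^2ds\Big)^{1/2}.
$$

Since $n\le Csn'$, this and a fixed cutoff yield Eq. (12).

It follows that each min-max value of $L$ tends to that of $L_0$. Polynomial trial functions give the upper bound. For the lower bound, Eq. (12) shows that functions with bounded $\|f\|_*$ have $\mathcal N$-weight $O(\delta)$ in $s<\delta$. In $s\ge\delta$ the coefficients converge uniformly, so Rellich compactness and lower semicontinuity of $\mathcal K$ apply. A level of multiplicity $M$ thus produces exactly $M$ nearby eigenvalues, separated from the rest of the spectrum by a fixed gap.

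Next we construct approximate modes. Let $F_0$ be a row of $M$ orthonormal modes of the level, and let $C^\infty$ denote the smooth functions on the closed unit ball. For $j=1,2,3$ we seek rows $F_j$ and matrices $\mathsf A_j$ with

$$
(L_0-\Lambda_0)F_j=\sum_{i=1}^j\left[F_{j-i}\mathsf A_i+\tfrac13T_i\,t^{2-i}\Delta F_{j-i}\right]. \tag{13}
$$

For $\phi\in C^\infty$ and $p=1,3,5,\dots$,

$$
(L_0-\Lambda_0)(t^p\phi)=-\tfrac13p(p+1)\Big(\sum_i\omega_i^2x_i^2\Big)t^{p-2}\phi\quad \text{modulo } t^pC^\infty .
$$

The prefactor does not vanish at $r=1$. Solving order by order in $s$ and using Borel's lemma, we can remove any source in $t^{p-2}C^\infty$ by a function in $t^pC^\infty$, up to a smooth remainder.

We choose $\mathsf A_j$ to cancel the projection of the smooth remainder on the level, and invert $L_0-\Lambda_0$ shell by shell. The result is smooth. Indeed, by Jackson's theorem and Markov's inequality, a function is in $C^\infty$ exactly when its shell components decrease faster than every power of $k$. Inspecting the sources in Eq. (13) in turn, we find

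$$
F_1,F_2\in C^\infty+t^3C^\infty,\qquad F_3\in C^\infty+tC^\infty . \tag{14}
$$

Put $F=\sum_{j=0}^3\epsilon^jF_j$ and $\mathsf A=\Lambda_0+\sum_{j=1}^3\epsilon^j\mathsf A_j$. The entries of $F$ lie in the domain of $L$, because they are smooth on the closed cloud and $n$ vanishes at its edge. Since $|\Delta F_j|\le Ct^{-j}$, Taylor's formula for $T$ gives

$$
|LF-F\mathsf A|\le C\epsilon^4/s .
$$

The integral $\int n'/s$ is bounded, so Eq. (12) gives $|\mathcal N(LF-F\mathsf A,\phi)|\le C\epsilon^4\|\phi\|_*$. Because of the gap, the part of $F$ orthogonal to the $M$ exact modes is $O(\epsilon^4)$ in $\|\cdot\|_*$. The matrices $\mathcal K(F,F)$ and $\mathcal N(F,F)$ therefore give the $M$ eigenvalues with error $O(\epsilon^8)$.

To expand these matrices we use an elementary case of the singular asymptotics lemma [12]. Consider an integrand $\epsilon^it^kG(\epsilon/t)\phi(x)$, with $k\ge1$ and $\phi\in C^\infty$. Here $G$ is bounded, smooth near zero, and zero outside the crossover interval. Call $i+k$ the *weight* of the integrand. Write $G=\sum_{j\le k+1}G_jy^j+y^{k+2}\tilde G$, and let $\Phi(s)$ be $r/2$ times the angular mean of $\phi$. The integral equals

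$$
2\sum_{j\le k+1}G_j\epsilon^{i+j}\int_0^1t^{k+1-j}\Phi(t^2)\,dt+2\epsilon^{i+k+2}\int_0^1\tilde G(\epsilon/t)\Phi(t^2)\frac{dt}t. \tag{15}
$$

We have $|\tilde G(y)-G_{k+2}|\le C|y|$ and $|\Phi(t^2)-\Phi(0)|\le Ct^2$, and $\tilde G=O(1/y)$ at infinity. The last integral is therefore

$$
\Phi(0)\big[C_\pm(G)-G_{k+2}\ln|\epsilon|\big]+G_{k+2}\int_0^1\big[\Phi(t^2)-\Phi(0)\big]\frac{dt}t+O(\epsilon), \tag{16}
$$

with $C_\pm(G)$ defined as in Eq. (11). Below order $\epsilon^{i+k+2}$, only Taylor coefficients of $G$ appear.

By Eq. (14), $F$ is a regular part, polynomial in $\epsilon$ with coefficients in $C^\infty$, plus a singular part

$$
F_{\rm s}=\epsilon t^3\phi_1+\epsilon^2t^3\phi_2+\epsilon^3t\phi_3,\qquad \phi_j\in C^\infty .
$$

The weights of $n$, $n'$, $F_{\rm s}$ and $\nabla F_{\rm s}$ are at least 3, 1, 4 and 2. Every term containing $F_{\rm s}$ thus has weight at least 5.

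We split the purely regular terms with a fixed smooth cutoff. Their interior part is smooth in $\epsilon$. In the part near the edge we integrate by parts in $s$ until $n$ or $n'$ has become $P$, which has weight 5. There are no boundary terms, since $P=n=0$ at the edge.

Both matrices are therefore polynomials in $\epsilon$, up to $O(\epsilon^7\ln|\epsilon|)$, with $j$th coefficients that involve only $h_1,\dots,h_j$. The eigenvalues of an analytic symmetric matrix family can be labeled analytically (Rellich's theorem [13]). Applying this to $\mathcal N^{-1/2}\mathcal K\mathcal N^{-1/2}$, formed from the polynomial parts, proves Eq. (9).

For a simple level we work within its class. Then $\Lambda-\Lambda_0$ is $(\mathcal K-\Lambda_0\mathcal N)(F,F)/\mathcal N(F,F)$, up to $O(\epsilon^8)$. The numerator is $O(\epsilon)$, so the edge term of the denominator is negligible. In the numerator, the cross term of $f_0$ and $F_{\rm s}$ is $\frac23\int F_{\rm s}n't^2(1-T)\Delta f_0$, which has weight 7. The only term of weight 5 is

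$$
(\mathcal K-\Lambda_0\mathcal N)(f_0,f_0)=-\tfrac12\int\big(n-\tfrac23sn'\big)\Psi\,ds .
$$

Near the edge, integration by parts turns its integrand into $P(\frac76\Psi'+\frac13s\Psi'')$. Equations (15) and (16), with $G=h$ and $\Phi(0)=\frac{14}{45}\Psi'(0)$, give Eq. (10) and complete the proof.

We now evaluate the first two coefficients for a simple level, writing $\Lambda=\Lambda_0+e\Lambda_1+e^2\Lambda_2+O(e^3)$. Let $\mathcal G$ be the inverse of $L_0-\Lambda_0$ on the orthogonal complement of $f_0$ in its class, with $\mathcal Gf_0=0$. Put $R=-\frac13t\Delta f_0-\Lambda_1f_0$. On the cloud,

$$
n'(L-\Lambda_0-e\Lambda_1)f_0=etR+2e^2R-\tfrac13T_2\epsilon^2t\Delta f_0+O(\epsilon^3/t).
$$

At first order this requires $\langle f_0,R\rangle=0$. The function $f_0-e\mathcal GR$ differs from an exact mode by $O(\epsilon^2)$ in $\|\cdot\|_*$, so its Rayleigh quotient is correct to second order. The term with $T_2$ drops out of that quotient, because $\Delta f_0$ has lower degree than $f_0$. We obtain

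$$
\Lambda_1=-\frac{\langle f_0,t\Delta f_0\rangle}{3\langle f_0,f_0\rangle}=\frac2{\langle f_0,f_0\rangle}\sum_j\frac1{\theta_j}\int\frac{t^2f_0^2}{\Theta_j},\qquad
\Lambda_2=\frac{2\int f_0R-\langle R,\mathcal GR\rangle}{\langle f_0,f_0\rangle}. \tag{17}
$$

By Eq. (3),

$$
K=\frac{2\Lambda_1}{5\Lambda_0},\qquad K_2=\frac{4(\Lambda_1+\Lambda_2)}{25\Lambda_0}. \tag{18}
$$

The first expression for $\Lambda_1$ is that of Refs. [4,6]. Equation (18) shows that $K_2$, like $K$, depends only on the mode and the shape of the trap.

The integrands for $\Lambda_1$ change sign, but the result does not: *every simple compressional level has $K>0$.* In almost every trap, therefore, all compressional frequencies have positive slope in $1/a$ at unitarity.

We prove that each term of the sum in Eq. (17) is positive. Let $\theta_j$ lie in the $A$th interval. By Eq. (8), $\Theta_j=(u_A-\theta_j)Z$, where $Z$ is a product of positive functions of single coordinates. Introduce the finite positive measure

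$$
d\sigma=tZ\,(f_0/\Theta_j)^2\,d^3x/4\pi .
$$

A simple mode lies in one shell, and $f_0/\Theta_j$ is a polynomial of lower degree. Hence $\int(u_A-\theta_j)\,d\sigma=\langle f_0,f_0/\Theta_j\rangle=0$, and so

$$
\int(u_A-\theta_j)\sqrt{u_A}\,d\sigma=\int(u_A-\theta_j)\big(\sqrt{u_A}-\sqrt{\theta_j}\big)\,d\sigma>0. \tag{19}
$$

Equation (8) gives $\partial X_B/\partial u_{B'}=X_B/(u_{B'}-b_B)$. By Cauchy's determinant, the Jacobian is proportional to $\prod_{B<B'}(u_{B'}-u_B)$. After integration over the angles in each block, the density $\varpi(u)$ of $\sqrt{u_A}\,d\sigma$ is this product times nonnegative functions of single coordinates. The mixed derivative of $\ln(u_{B'}-u_B)$ is positive, so

$$
\varpi(u\vee v)\,\varpi(u\wedge v)\ge\varpi(u)\,\varpi(v),
$$

where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

For a probability density on a box with this property, the Fortuin–Kasteleyn–Ginibre inequality [14] states that bounded, coordinatewise nondecreasing functions have nonnegative covariance. We apply it to $u_A-\theta_j$ and $t/\sqrt{u_A}$. The second function is positive and nondecreasing by Eq. (8), and the first has positive mean by Eq. (19). Therefore

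$$
\int\frac{t^2f_0^2}{\Theta_j}=\int t\,(u_A-\theta_j)\,d\sigma>0,
$$

which proves the claim.

The modes usually measured have $Y=1$ and $J=1$. In any trap they are

$$
f_0=1-\sum_{i=1}^3\gamma_ix_i^2,\qquad \gamma_i=\frac{\Lambda_0}{\Lambda_0-2\omega_i^2},\qquad \sum_i\gamma_i=6 .
$$

Define $w=6/(\sum_i\gamma_i^2-6)$. Then $\Delta f_0=-3\Lambda_0$, and elementary integration gives

$$
\langle f_0,f_0\rangle=\frac\pi{64w},\qquad \langle t,f_0\rangle=\frac2{105},\qquad \int f_0^2=\frac{12-w}{105\,w},\qquad \Psi'(0)=-\frac{15}4\Lambda_0 .
$$

Equations (17) and (18) reproduce the known $K=256w/(525\pi)$ [4–6], and give

$$
K_2=\frac{4w}{25}\left[\frac{128}{105\pi}-\Big(\frac{128}{105\pi}\Big)^2(12-w)-\frac{64}\pi\Lambda_0\langle t,\mathcal Gt\rangle\right]. \tag{20}
$$

The prefactor of the edge term in Eq. (10) is $-448w\Lambda_0/(3\pi)$, which is never zero. A small change of $h$ away from $y=0$ can alter $C_\pm$ while leaving every $h_j$ fixed. Sixth order is thus the last order determined by the expansion of the equation of state about unitarity.

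The remaining matrix element in Eq. (20) is a sum over shells. Put $r=\sin\vartheta$ and $\nu=4j^2$ for $j\ge1$. The radial polynomial in shell $2j-2$ is $p_j=\sin2j\vartheta/\sin2\vartheta$, and

$$
\langle p_j,p_j\rangle=\frac\pi{16},\qquad \langle t,p_j\rangle=\frac{(-1)^j\,2j}{(\nu-1)(\nu-9)} .
$$

For the monopole in a spherical trap, $\Lambda_0\mathcal G$ multiplies $p_j$ by $12/(\nu-16)$ when $j\ne2$.

For the axial mode, take $\omega_x=\omega_y=\omega_0$ and $\omega_z=\lambda\omega_0$, and let $\lambda\to0$. In shell $2j-2$ only one eigenvalue of $L_0/\omega_z^2$ stays finite. It tends to $(\nu-4)/5$, and its mode tends to the Gegenbauer polynomial $\hat p_j=C^{(2)}_{2j-2}(z)$, for which

$$
\langle\hat p_j,\hat p_j\rangle=\frac{\pi(\nu-1)}{48},\qquad \langle t,\hat p_j\rangle=-\frac{2j}{(\nu-1)(\nu-9)} .
$$

The limit may be taken term by term, since $L_0\ge4\omega_z^2$ on the shells with $j\ge3$, while $\Lambda_0/\omega_z^2\to12/5$.

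Thus $\Lambda_0\langle t,\mathcal Gt\rangle$ is $192\Sigma_2/\pi$ for the monopole and $576\Sigma_3/\pi$ for the axial mode, where

$$
\Sigma_p=\sum_{j\ge1,\ j\ne2}\frac{\nu}{(\nu-1)^p(\nu-9)^2(\nu-16)} .
$$

Partial fractions give

$$
\Sigma_2=\frac{2501}{4630500}-\frac{11\pi^2}{53760},\qquad \Sigma_3=\frac{983}{23152500}-\frac{701\pi^2}{12902400}.
$$

The results are collected in Table I. The scaling formulas of Ref. [5], expanded to this order, give $K_2=0.0930$ and $0.01474$. They are about one percent too large.

**Table I.** Coefficients in Eq. (2). The values of $K$ are those of Ref. [4].

| Trap, mode | $\omega^2/\omega_0^2$ | $w$ | $K$ | $K_2$ |
|---|---|---|---|---|
| spherical, monopole | $4$ | $1$ | $\frac{256}{525\pi}$ | $\frac4{25}\left[\frac{88}{35}+\frac{128}{105\pi}-\frac{2956288}{128625\pi^2}\right]\approx0.09177$ |
| cigar, axial | $\frac{12}5\lambda^2$ | $\frac15$ | $\frac{256}{2625\pi}$ | $\frac4{25}\left[\frac{701}{1750}+\frac{128}{525\pi}-\frac{36852736}{9646875\pi^2}\right]\approx0.01458$ |
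| cigar, radial | $\frac{10}3$ | $\frac45$ | $\frac{1024}{2625\pi}$ | not uniform in $\lambda$; see Eq. (23) |

The radial mode of a cigar behaves differently. At $\lambda=0$ each slice of the cloud breathes independently, and only at unitarity do all slices share one frequency. The resulting spread, of order $\eta$, competes with a coupling between slices of order $\lambda^2$. Reductions to one dimension are known for polytropic gases [15], in which this spread is absent.

Set $\omega_0=1$, $\rho^2=x^2+y^2$, $S=1-z^2$ and $\psi=\rho^2-\frac25S$. A transverse kick excites $\rho^2$. As $\lambda,\eta\to0$ we have $LS\to0$, so the strength near the radial frequency is that of $\psi$.

*Let $\delta=\lambda^2+|\eta|\to0$, with $\lambda^2/\delta\to\alpha$ and $\eta/\delta\to\beta$. Then the normalized spectral measure of $(L-\frac{10}3)/\delta$ in the state $\psi$ converges weakly to that of*

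$$
H=\alpha\left[\frac4{15}-\frac{23}{135}\,S^{-7/2}\frac d{dz}S^{9/2}\frac d{dz}\right]+\frac{7\beta}{18\sqrt S} \tag{21}
$$

*in the constant state of $L^2\big((-1,1),S^{7/2}dz\big)$.*

For the proof, write $L_0=L_\perp+\lambda^2L_z$. On any fixed polynomial, Eqs. (3) and (4) give, uniformly on the cloud,

$$
L=L_\perp+\delta\,W+o(\delta),\qquad W=\alpha L_z-\tfrac2{15}\beta\,t\,(\partial_x^2+\partial_y^2).
$$

The axially symmetric polynomials are spanned by eigenpolynomials of $L_\perp$, with eigenvalues $2j+\frac43j^2$. The eigenspace for $10/3$ consists of the functions $\varphi(z)\psi$. Let $\Pi$ be the projector onto it. The integrals over a slice are

$$
\int t\psi^2d\rho^2=\tfrac8{175}S^{7/2},\qquad \int t^2\psi\,d\rho^2=-\tfrac1{30}S^3,
$$

$$
\int t^3\psi^2d\rho^2=\tfrac{184}{7875}S^{9/2},\qquad \int t^3\psi\,d\rho^2=-\tfrac8{175}S^{7/2},\qquad \int t^3d\rho^2=\tfrac25S^{5/2}.
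$$

The first line gives the weight $S^{7/2}$ and the last term of Eq. (21). With the same normalization, the second line gives the quadratic form of $L_z$ on $\varphi\psi$:

$$
\tfrac13\int\left[\tfrac{23}{45}S^{9/2}\varphi'^2-\tfrac85zS^{7/2}\varphi\varphi'+\tfrac{28}5z^2S^{5/2}\varphi^2\right]dz=\int\left[\tfrac{23}{135}S^{9/2}\varphi'^2+\tfrac4{15}S^{7/2}\varphi^2\right]dz .
$$

Hence $\Pi W(\varphi\psi)=(H\varphi)\psi$ for polynomial $\varphi$.

The polynomials form a core for $H$. For $\alpha=0$ this follows from their density in $L^2(S^{5/2}dz)$. For $\alpha>0$, the bracket in Eq. (21) has the complete set of eigenfunctions $C_j^{(4)}(z)$, with eigenvalues $\frac4{15}+\frac{23}{135}j(j+8)$. The identity

$$
7\int S^{5/2}\varphi^2dz=8\int S^{7/2}\varphi^2dz+2\int zS^{7/2}\varphi\varphi'dz
$$

and the Schwarz inequality bound $\|S^{-1/2}\varphi\|^2$ by a multiple of the quadratic form of the bracket. The potential thus has relative bound zero, and the Kato–Rellich theorem [13] applies.

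Given a polynomial $\varphi$, choose a polynomial $p$ such that $(L_\perp-\frac{10}3)p$ approximates $-(1-\Pi)W(\varphi\psi)$ in norm, to any prescribed accuracy. Put $\hat L=(L-\frac{10}3)/\delta$. As $\delta\to0$, the function $\hat L(\varphi\psi+\delta p)$ approximates $(H\varphi)\psi$ to the same accuracy. Here the $\mathcal N$-norms converge because $n'\le Ct$ and $n'\to t$. For nonreal $\Omega$ the resolvent of $\hat L$ is bounded by $1/|{\rm Im}\,\Omega|$, so

$$
(\hat L-\Omega)^{-1}\big[\psi\,(H-\Omega)\varphi\big]-\psi\varphi\longrightarrow0 .
$$

The functions $(H-\Omega)\varphi$ are dense, and in particular they approximate the constant. The Stieltjes transforms of the spectral measures therefore converge, which proves the statement.

In the regime $\lambda^2\ll|\eta|\ll1$ we have $\alpha=0$, and $H$ is a multiplication operator. The strength then fills a band:

$$
\frac{\delta\omega^2}{\omega^2}=\frac7{60}\,\eta\,v,\qquad \text{with distribution}\quad\frac{256}{35\pi}\,\frac{dv}{v^9\sqrt{v^2-1}},\quad v>1. \tag{22}
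$$

The mean of $v$ is $v_0=4096/(1225\pi)$, and its mean square is $8/7$. The centroid $\frac7{60}v_0=1024/(2625\pi)$ is exactly the coefficient of Ref. [4]. The peak, however, lies at the band edge $7/60$, and the rms width in $\delta\omega^2/\omega^2$ is $0.0117|\eta|$. Because of the edge singularity, the Fourier transform of this line shape decays as the inverse square root of time. The radial oscillation thus dephases without any viscosity.

At finite $\kappa=\eta/\lambda^2$ the limiting spectrum is discrete. Let $K_{\rm eff}(\kappa)\,\eta$ be the relative shift in $\omega^2$ of its lowest line, which is the radial mode at $\kappa=0$. Perturbation theory for $H$ gives

$$
K_{\rm eff}=\frac{1024}{2625\pi}-\frac{49\kappa}{184}\sum_{j=2,4,\dots}\frac{v_j^2}{j(j+8)}+O(\kappa^2)\approx0.1242-1.28\times10^{-4}\,\frac{\eta}{\lambda^2}. \tag{23}
$$

Here $v_j$ is the matrix element of $S^{-1/2}$ between the normalized states $C_0^{(4)}$ and $C_j^{(4)}$. The digits shown follow from $v_2^2=2v_0^2/243$, $v_4^2=20v_0^2/35937$ and $\sum_{j\ge0}v_j^2=8/7$. The lowest eigenvalue of $H/\alpha$ is concave in $\kappa$, and $S^{-1/2}$ ranges over $[1,\infty)$. Hence $K_{\rm eff}$ decreases from $+\infty$ to $7/60$ as $\kappa$ runs from $-\infty$ to $+\infty$. The limits $\lambda\to0$ and $1/a\to0$ do not commute.

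Existing experiments reach this crossover. The width of the band equals the spacing of the two lowest even lines at $|\eta|\approx90\lambda^2$. The trap of Ref. [2] has $\lambda=0.038$, and with the values $\xi=0.41$ and $\zeta=0.93$ used in Ref. [6] this point is $1/(k_F(0)|a|)\approx0.06$. A measurement shorter than the dephasing time sees the centroid, so the comparison made in Ref. [6] applies to it. Well inside the band regime, a longer measurement is dominated by the band edge, whose shift is 6% smaller. The effect may also bear on the preliminary numerical observation of Ref. [9] that the scaling ansatz is less accurate in very elongated traps. A quantitative comparison with measured damping would require thermal effects and gradient corrections [16], which we have not included.

---

[1] J. Kinast *et al.*, Phys. Rev. Lett. **92**, 150402 (2004); M. Bartenstein *et al.*, Phys. Rev. Lett. **92**, 203201 (2004).

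[2] A. Altmeyer *et al.*, Phys. Rev. Lett. **98**, 040401 (2007).

[3] S. Stringari, Europhys. Lett. **65**, 749 (2004).

[4] A. Bulgac and G. F. Bertsch, Phys. Rev. Lett. **94**, 070401 (2005); cond-mat/0404687.

[5] G. E. Astrakharchik, R. Combescot, X. Leyronas and S. Stringari, Phys. Rev. Lett. **95**, 030404 (2005).

[6] Y. Li and S. Stringari, arXiv:1105.6238.

[7] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012); S. Moroz, Phys. Rev. A **86**, 011601 (2012).

[8] R. Combescot and X. Leyronas, Europhys. Lett. **68**, 762 (2004); Y. E. Kim and A. L. Zubarev, cond-mat/0502651 and cond-mat/0505139.

[9] A. Csordás and Z. Adam, cond-mat/0512584.

[10] A. Csordás and R. Graham, Phys. Rev. A **59**, 1477 (1999); **63**, 013606 (2000).

[11] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Chap. XXIII; G. Szegő, *Orthogonal Polynomials*, Sec. 6.8; H. Volkmer, SIGMA **2**, 071 (2006).

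[12] J. Brüning and R. Seeley, Adv. Math. **58**, 133 (1985).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Secs. II.6 and V.4.

[14] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); for densities, S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[15] E. Zaremba, Phys. Rev. A **57**, 518 (1998); S. Stringari, Phys. Rev. A **58**, 2385 (1998); T. K. Ghosh and K. Machida, cond-mat/0510160.

[16] D. T. Son and M. Wingate, cond-mat/0509786; S. Hellerman and I. Swanson, arXiv:2010.07967.
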